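\documentclass{amsart}

\renewcommand{\O}{\mathcal{O}}
\renewcommand{\P}{\mathbb{P}}
\DeclareMathOperator{\Pic}{Pic}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Two-Forms and Morphisms to Cubic Threefolds]
{Twisted Two-Forms Rule Out Morphisms\\ from Quintic to Cubic Threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Sheppard's theorem that, in characteristic
zero, a quintic threefold has no nonconstant morphism to a
nonsingular cubic threefold. The quintic may be singular, reducible
or nonreduced. The proof compares one cohomology group of twisted
K\"ahler 2-forms on the two hypersurfaces.
\end{abstract}

\maketitle

\section*{Introduction}

Sheppard proves the following theorem in \cite{Sh2}. Our aim is to
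deduce it from two exact sequences and a trace map.

\subsection*{Theorem 1}\emph{Over an algebraically closed field of
characteristic zero, let $X\subset\P^4$ be any hypersurface of degree
$5$, and let $Y\subset\P^4$ be a nonsingular hypersurface of degree
$3$. Then every morphism $f:X\rightarrow Y$ is constant.}
\vspace{.35cm}

A nonconstant $f$ would be given by polynomials of some degree
$m\geq1$. Sheppard obtains $m\leq 3$ from the Chern class inequality
of Amerik, Rovinsky and Van de Ven \cite{ARV}, which he extends to
singular complete intersections in \cite{Sh1}. Nearly all of
\cite{Sh2} is devoted to $m=3$. That case is settled by classifying
the morphisms $\P^2\rightarrow Y$ given by cubics and then examining
each possible decomposition of a residual quartic threefold. The
argument uses the surface of lines on $Y$, the irrationality of $Y$,
and Lazarsfeld's theorem on images of projective space. We need none
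of these results, and there are no cases to examine.

Our method is that of Kawakami and Totaro \cite[Section 2.3]{KT}, who
build on an argument of Fujino \cite{Fu}. They use the trace on
differential forms to show that a failure of Bott vanishing on the
target of a finite morphism is inherited by the source. For normal
varieties of Picard number one, asymptotic vanishing on the source
then bounds the degree of the morphism, though not explicitly.
Theorem 1 calls for an exact vanishing threshold. This is known for
nonsingular hypersurfaces: their twisted Hodge numbers were computed
by Br\"uckmann \cite{Br}, and Vo \cite[Theorem D and Remark 3]{Vo}
derives the threshold from Macaulay's theorem. The main observation
here is that the same threshold is valid for every integral
hypersurface in $\P^4$, normal or not, if one uses K\"ahler forms in
place of the reflexive forms of \cite{KT}.

\section{Outline of Proof}

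We work over an algebraically closed field $k$ of characteristic
zero. For a variety $Z$, we write $\Omega^1_Z$ for the sheaf of
K\"ahler differentials and set $\Omega^p_Z=\bigwedge^p\Omega^1_Z$.
These sheaves may have torsion, and they admit pullback maps along
arbitrary morphisms.

Suppose for the moment that the quintic $X$ is integral and that
$f^*\O_Y(1)=\O_X(m)$ with $m\geq1$. Then $3\deg f=5m^3$, so $m$ is a
multiple of 3. In Section 2 we show that
$$
H^1(Y,\Omega^2_Y(4))\neq0
\qquad\text{and}\qquad
H^1(X,\Omega^2_X(t))=0\ \text{ for } t>10.
$$
In Section 3 we use the trace to embed the first group in
$H^1(X,\Omega^2_X(4m))$. This is absurd because $4m\geq12$. When $X$
is not integral, the same reasoning applies to one of its components.

Besides Serre duality and the projection formula, we quote two
standard results.

\smallskip
\noindent\emph{The Grothendieck--Lefschetz Theorem}
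\cite[Exp.~XII, Corollaire 3.7]{SGA2}. If $X\subset\P^4$ is any
hypersurface, then $\Pic X$ is generated by $\O_X(1)$.

\smallskip
\noindent\emph{Bott's formula} \cite[Chapter I, Section 1.1]{OSS}.
For $0<q<4$ we have $H^q(\P^4,\Omega^p_{\P^4}(j))=0$ unless $p=q$ and
$j=0$. Moreover, $H^4(\P^4,\Omega^1_{\P^4}(j))=0$ for $j\geq-3$.

\section{Twisted Two-Forms on Hypersurfaces in $\P^4$}

One computation serves for both the source and the target.

\subsection*{Theorem 2}\emph{Let $Z\subset\P^4$ be an integral
hypersurface of degree $d$, and let $t\geq3$ be an integer.}
\begin{itemize}
\item[(1)] \emph{If $t>3d-5$, then $H^1(Z,\Omega^2_Z(t))=0$.}
\item[(2)] \emph{If $t=3d-5$ and $Z$ is nonsingular, then
$H^1(Z,\Omega^2_Z(t))\cong k$.}
\end{itemize}

\begin{proof}
In both parts $t\geq\max(3,3d-5)$, which implies $t>d$ and
$t-2d\geq-3$. Put $E^p=\Omega^p_{\P^4}|_Z$. Bott's formula and the
restriction sequences
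$$
0\longrightarrow\Omega^p_{\P^4}(j-d)\longrightarrow
\Omega^p_{\P^4}(j)\longrightarrow E^p(j)\longrightarrow0
$$
give
\begin{gather}
H^2(E^1(t-d))=H^3(E^1(t-d))=0,\label{van1}\\
H^1(E^2(t))=H^2(E^2(t))=0.\label{van2}
\end{gather}
Here \eqref{van1} uses $t-2d\geq-3$, and \eqref{van2} uses
$t\neq0,d$.

Let $P$ be the equation of $Z$. The conormal sequence
\begin{equation}\label{conormal}
0\longrightarrow\O_Z(-d)\stackrel{dP}{\longrightarrow}E^1
\longrightarrow\Omega^1_Z\longrightarrow0
\end{equation}
is exact on the left, since $Z$ is integral and $dP$ is nonzero at
its generic point. Taking second exterior powers gives an exact
sequence
\begin{equation}\label{wedge}
0\longrightarrow N\longrightarrow E^2\longrightarrow\Omega^2_Z
\longrightarrow0,
\end{equation}
where $N$ is the image of the map $dP\wedge-:E^1(-d)\rightarrow E^2$.
As $dP\wedge dP=0$, this map factors through a surjection
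$\Omega^1_Z(-d)\rightarrow N$. Call its kernel $T$.

Near a nonsingular point of $Z$, the form $dP$ is part of a basis of
$E^1$, so $T$ vanishes there. Thus $T$ is supported on the singular
locus of $Z$, which has dimension at most 2. It follows that
$H^3(T(t))=0$, so the map
$$
\beta:H^2(\Omega^1_Z(t-d))\longrightarrow H^2(N(t))
$$
is surjective. If $Z$ is nonsingular, then $T=0$ and $\beta$ is an
isomorphism.

Now twist \eqref{conormal} by $t-d$ and \eqref{wedge} by $t$. By
\eqref{van1} and \eqref{van2}, the connecting maps give the two
isomorphisms in
$$
H^3(\O_Z(t-2d))\ \cong\ H^2(\Omega^1_Z(t-d))
\ \stackrel{\beta}{\longrightarrow}\
H^2(N(t))\ \cong\ H^1(\Omega^2_Z(t)).
$$
The dualizing sheaf of $Z$ is $\O_Z(d-5)$, so the group on the left
is dual to $H^0(\O_Z(3d-5-t))$. This is $0$ when $t>3d-5$ and is $k$
when $t=3d-5$. Both statements follow.
\end{proof}

\section{Morphisms to Cubic Threefolds}

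Section 3.1 recalls the trace map. In Section 3.2 we combine it with
Theorem 2 to prove Theorem 1. Section 3.3 records a further
consequence.

\subsection{A Splitting Result}

The trace on differential forms is classical; see \cite{Ga} and
\cite[Section 16]{Ku}. We include the construction to make clear that
the source need not be normal.

\begin{lem}\label{trace}
Let $f:Z\rightarrow Y$ be a finite surjective morphism of integral
varieties with $Y$ nonsingular. Then the pullback map
$\Omega^2_Y\rightarrow f_*\Omega^2_Z$ has an $\O_Y$-linear left
inverse.
\end{lem}

\begin{proof}
Let $n=\deg f$, let $M$ be a Galois closure of $k(Z)$ over $K=k(Y)$,
and let $\pi:W\rightarrow Y$ be the normalization of $Y$ in $M$.
Since $Z$ is finite over $Y$, the $n$ embeddings of $k(Z)$ in $M$
over $K$ define $Y$-morphisms $g_1,\dots,g_n:W\rightarrow Z$.

Let $U\subset Y$ be a nonempty open set, and let $\omega$ be a
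section of $\Omega^2_Z$ over $f^{-1}(U)$. The form
$\sum_i g_i^*\omega$ is regular on $\pi^{-1}(U)$ and Galois
invariant. Since $\Omega^2_{M/k}=M\otimes_K\Omega^2_{K/k}$, it agrees
at the generic point with the pullback of a unique rational 2-form
$\tau(\omega)$ on $Y$. The map $\tau$ is $\O_Y$-linear, and
$\tau\circ f^*$ is multiplication by $n$. So $\tau/n$ is the required
left inverse, provided that $\tau(\omega)$ is regular on $U$.

As $Y$ is nonsingular, it is enough to exclude a pole along a prime
divisor $D\subset U$. Choose a prime divisor $D'\subset W$ over $D$
and a general point $w\in D'$. Then $W$ is nonsingular at $w$, the
map $D'\rightarrow D$ is \'etale at $w$, and $\pi^*D=rD'$ near $w$
for some $r\geq1$. After extracting an $r$th root of a unit, we get
formal coordinates $(s,u_2,u_3,\dots)$ at $w$ and $(y,u_2,u_3,\dots)$
at $\pi(w)$ in which $D=V(y)$ and $\pi$ is given by $y=s^r$. Pullback
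sends the basic forms $du_i\wedge du_j$ and $dy\wedge du_i$ to
$du_i\wedge du_j$ and $rs^{r-1}ds\wedge du_i$. A coefficient with a
pole along $y=0$ pulls back to a function with a pole of order at
least $r$ along $s=0$, which the factor $rs^{r-1}$ cannot cancel.
Since $\pi^*\tau(\omega)$ is regular at $w$, the form $\tau(\omega)$
has no pole along $D$.
\end{proof}

\subsection{Morphisms from Quintic Threefolds}

\begin{prop}\label{bound}
Let $f:Z\rightarrow Y$ be a morphism of hypersurfaces in $\P^4$,
where $Z$ is integral of degree $d$ and $Y$ is nonsingular of degree
$e\geq3$. If $f^*\O_Y(1)=\O_Z(m)$ with $m\geq1$, then
$$
e\ \text{ divides }\ dm^3
\qquad\text{and}\qquad
m(3e-5)\leq3d-5.
$$
\end{prop}

\begin{proof}
Since $f^*\O_Y(1)$ is ample, $f$ is finite and hence surjective. The
projection formula gives $dm^3=e\deg f$, which is the first claim.

Put $t=3e-5$, so that $t\geq4$. By Lemma \ref{trace}, the sheaf
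$\Omega^2_Y(t)$ is a direct summand of
$(f_*\Omega^2_Z)(t)=f_*(\Omega^2_Z(mt))$. As $f$ is finite, we obtain
an injection
$$
H^1(Y,\Omega^2_Y(t))\hookrightarrow H^1(Z,\Omega^2_Z(mt)).
$$
The left side is nonzero by Theorem 2(2). Hence so is the right side,
and Theorem 2(1) forces $mt\leq3d-5$.
\end{proof}

\begin{proof}[Proof of Theorem 1]
Suppose $f:X\rightarrow Y$ is not constant. The
Grothendieck--Lefschetz Theorem gives $f^*\O_Y(1)=\O_X(m)$ for some
integer $m$. We have $m\geq1$, since $h^0(\O_X(m))\leq1$ for
$m\leq0$.

The degrees of the irreducible factors of the equation of $X$,
counted with multiplicity, add up to 5. So one factor has degree
$d\leq5$ prime to 3. Let $Z\subset X$ be the integral hypersurface it
defines, and apply Proposition \ref{bound} to $f|_Z$ with $e=3$. The
divisibility statement shows that 3 divides $m$. The inequality then
gives
$$
12\ \leq\ 4m\ \leq\ 3d-5\ \leq\ 10,
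$$
a contradiction.
\end{proof}

\subsection{Threefolds of Degree Seven and Eight}

Two more degrees can be treated by combining Proposition \ref{bound}
with the triple point argument that Sheppard uses for $m=2$ in
\cite[Section 1]{Sh2}.

\begin{cor}
Theorem 1 remains true if $X$ has degree $7$ or $8$.
\end{cor}

\begin{proof}
Suppose $f$ is not constant. As above, $f^*\O_Y(1)=\O_X(m)$ with
$m\geq1$, and $X$ contains an integral hypersurface $Z=V(P)$ of
degree $d\leq8$ prime to 3. By Proposition \ref{bound}, 3 divides $m$
and $4m\leq3d-5\leq19$. Hence $m=3$ and $d\in\{7,8\}$.

Lift the sections defining $f|_Z$ to cubic forms $F_0,\dots,F_4$ on
$\P^4$. Their common zero locus $B$ misses $Z$, so it is finite. If
$G$ is the equation of $Y$, then $G(F_0,\dots,F_4)=PQ$, where $Q$ is
a form of degree 1 or 2, possibly zero.

If $Q=0$, let $Z'$ be a hyperplane missing $B$. If $Q\neq0$, then $B$
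is empty, because $Q$ would vanish to order at least 3 at any point
of $B$. In this case let $Z'$ be an irreducible component of $V(Q)$
with its reduced structure. Either way $\deg Z'\leq2$, and the $F_i$
define a morphism $Z'\rightarrow Y$ with $m=3$. This contradicts the
inequality of Proposition \ref{bound}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ARV}
E.~Amerik, M.~Rovinsky and A.~Van de Ven, \emph{A boundedness theorem
for morphisms between threefolds}, Ann. Inst. Fourier \textbf{49}
(1999), 405--415.

\bibitem{Br}
P.~Br\"uckmann, \emph{Zur Kohomologie von projektiven
Hyperfl\"achen}, Beitr\"age zur Algebra und Geometrie \textbf{2}
(1974).

\bibitem{Fu}
O.~Fujino, \emph{Multiplication maps and vanishing theorems for toric
varieties}, Math. Z. \textbf{257} (2007), 631--641.

\bibitem{Ga}
E.~Garel, \emph{An extension of the trace map}, J. Pure Appl. Algebra
\textbf{32} (1984), 301--313.

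\bibitem{SGA2}
A.~Grothendieck, \emph{Cohomologie locale des faisceaux coh\'erents
et th\'eor\`emes de Lefschetz locaux et globaux (SGA 2)},
North-Holland, 1968.

\bibitem{KT}
T.~Kawakami and B.~Totaro, \emph{Endomorphisms of varieties and Bott
vanishing}, arXiv:2302.11921.

\bibitem{Ku}
E.~Kunz, \emph{K\"ahler Differentials}, Vieweg, 1986.

\bibitem{OSS}
C.~Okonek, M.~Schneider and H.~Spindler, \emph{Vector Bundles on
Complex Projective Spaces}, Progress in Mathematics 3, Birkh\"auser,
1980.

\bibitem{Sh1}
D.~C. Sheppard, \emph{Towards characterizing morphisms between high
dimensional hypersurfaces}, arXiv:math/0302005.

\bibitem{Sh2}
D.~C. Sheppard, \emph{Morphisms from quintic threefolds to cubic
threefolds are constant}, arXiv:math/0302006.

\bibitem{Vo}
A.~D. Vo, \emph{Vanishing theorem for Hodge ideals on smooth
hypersurfaces}, arXiv:2301.10596.

\end{thebibliography}

\end{document}
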